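\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\G{\mathbb G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cV{\mathcal V}

\begin{document}

\title[Isomonodromic deformations and hypersurfaces]{Isomonodromic deformations, algebraic hypersurfaces and the poles of Schlesinger transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be an irreducible representation of a surface group into $\mathrm{SL}(r,\C)$, with non resonant exponents at the punctures. We prove that its isomonodromic deformation meets the zero locus of every section of every positive power of the determinant line bundle, as soon as one Dehn twist moves the character of $\rho$ exponentially fast. If the surface is closed, or the exponents are real, it suffices that one simple loop have an eigenvalue off the unit circle. On a closed surface of genus at least $4$, the deformation then meets every algebraic hypersurface of the universal moduli space of connections. On the sphere, the corresponding solution of the Schlesinger equations has poles, in any rank and with any number of singular points. An example in rank $3$ shows that an unbounded braid orbit is not enough to produce poles.
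\end{abstract}

\maketitle
\tableofcontents

\section*{Motivations}
The Fuchsian system
$$\frac{dY}{dx}=\sum_{i}\frac{A_i}{x-t_i}\,Y,\qquad A_i\in\mathrm{sl}(r,\C),$$
keeps its monodromy, when the $t_i$ move, if the residues obey the Schlesinger equations
\begin{equation}\label{E:Schlesinger}
dA_i=-\sum_{j\ne i}[A_i,A_j]\,d\log(t_i-t_j).
\end{equation}
Their solutions are meromorphic on the universal cover of the configuration space. Poles occur where the vector bundle carrying the deformed connection ceases to be trivial \cite{Malgrange}. The first non trivial case of (\ref{E:Schlesinger}) is the Painlev\'e VI equation. In \cite{Loray}, Loray reduced Poincar\'e's problem on the monodromy of Lam\'e equations to the existence of poles for its solutions, and left that question open. He also asked whether, in higher genus, one can show directly that the bundle passes through prescribed special positions along the deformation.

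Both questions are instances of the following one. An isomonodromic deformation is a transcendental leaf of an algebraic foliation on the moduli space of connections: {\it can such a leaf avoid an algebraic subvariety whose codimension does not exceed the dimension of the leaf?}

The abelian model is a theorem of Ax \cite{Ax}: a non constant one-parameter subgroup of an abelian variety meets every ample divisor. Its proof rests on the quasi-periodicity of theta functions, which is not available here. Moreover, some leaves do avoid the polar divisor. Picard's solutions of Painlev\'e VI have poles exactly when one of their two constants is not real (see \cite{Loray}), that is, when the monodromy is not unitary.

In this paper we treat hypersurfaces, in every rank and every genus. We show that the mechanism visible in Picard's solutions is general: one simple loop with non elliptic monodromy forces the leaf through all of them.

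\section{Result}\label{S:Result}

Fix a rank $r\ge2$ and a closed oriented surface $S$ of genus $g$ with $n$ marked points, $3g-3+n>0$. Let $S^*$ be the complement of the marked points. At each of them fix $r$ complex numbers with sum zero, the {\bf exponents}. We assume throughout that they are {\bf non resonant}: at a given point, no two of them differ by a non zero integer.

By a {\bf connection} we mean an $n$-pointed curve $(X,D)$ of genus $g$, with a logarithmic $\mathrm{sl}(r,\C)$-connection $(E,\nabla)$ whose residues along $D$ have the exponents as eigenvalues. Connections form an algebraic stack $\cM$ over $\cM_{g,n}$. It carries the {\bf determinant line bundle}
$$\cL=\det H^0(X,E)^{-1}\otimes\det H^1(X,E).$$

Let $\cR$ be the affine variety of representations $\pi_1(S^*)\to\mathrm{SL}(r,\C)$ with the corresponding eigenvalues at the punctures, and $T$ the Teichm\"uller space. A pair $(\tau,\rho)\in T\times\cR$ defines a unique connection $(X_\tau,E_\tau,\nabla_\tau)$. Letting $\tau$ vary with $\rho$ fixed gives the {\bf isomonodromic deformation} of $\rho$.

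Let $B$ be a dense Zariski open subset of a connected finite \'etale cover of $\cM_{g,n}$, and $T_B\subset T$ its preimage. A {\bf hypersurface of positive level} is the zero locus of an algebraic section $s$ of $\cL^\ell$ over $\cM\times_{\cM_{g,n}}B$, for some $B$ and some $\ell\ge1$. The basic example is the theta divisor. Finally, $\varphi_\gamma$ denotes the Dehn twist along a simple loop $\gamma$.

\begin{thm}\label{T:Main}
Let $\rho\in\cR$ be irreducible and let $\gamma\subset S^*$ be an essential simple loop. Assume one of the following:
\begin{itemize}
\item[(a)] the exponents are real (for instance $n=0$), and $\rho(\gamma)$ has an eigenvalue of modulus different from $1$;
\item[(b)] for some $\alpha\in\pi_1(S^*)$, the sequence $\tr\rho(\varphi_\gamma^k\alpha)$, $k\in\Z$, is not bounded by a polynomial in $|k|$.
\end{itemize}
Then the isomonodromic deformation of $\rho$ meets every hypersurface $\{s=0\}$ of positive level. More precisely, $s(\tau,\rho)=0$ at points $\tau\in T_B$ where the hyperbolic length of $\gamma$ is arbitrarily small.
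\end{thm}

The sequence in (b) is an exponential polynomial in $k$, so that (b) means exponential growth. On closed surfaces the condition on the level is automatic.

\begin{cor}\label{C:Closed}
Let $n=0$, and let $\rho$ be an irreducible representation for which some simple loop has an eigenvalue off the unit circle.
\begin{enumerate}
\item If $g\ge4$, or $g=3$ and $r\ge3$, the isomonodromic deformation of $\rho$ meets every algebraic hypersurface of $\cM$.
\item For every $g\ge2$ and every spin structure, there is $\tau\in T$ such that $H^0(X_\tau,E_\tau\otimes K^{1/2})\ne0$.
\end{enumerate}
\end{cor}

The hypothesis holds on a dense open subset of $\cR$. It holds for all irreducible Anosov representations and, when $r=2$, for all non elementary ones \cite{GKM}. On the sphere, we obtain the

\begin{cor}\label{C:Schlesinger}
A solution of the Schlesinger equations (\ref{E:Schlesinger}) with non resonant exponents has poles if its monodromy is irreducible and satisfies (a) or (b) for some loop $\gamma$. They accumulate at the boundary divisor where $\gamma$ is pinched.
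\end{cor}

\begin{cor}\label{C:PVI}
Consider a solution of Painlev\'e VI attached to an irreducible system whose residues have eigenvalues $\pm\theta_i/2$, $\theta_i\notin\Z$. If the braid orbit of its monodromy is unbounded in the character variety, then it has infinitely many poles on the universal cover of $\C\setminus\{0,1\}$.
\end{cor}

The bounded orbits are classified in \cite{CantatLoray}. It is tempting to replace (b) by unboundedness of the orbit in any rank, but this is false.

\begin{prop}\label{P:Example}
For $r=3$, $g=0$, $n=4$, there is a solution of (\ref{E:Schlesinger}) without poles, with non resonant exponents, whose monodromy is irreducible and has unbounded braid orbit.
\end{prop}

Theorem \ref{T:Main} says nothing about representations, such as the unitary ones, on which all Dehn twists act with polynomial growth. See \cite{Maret} for representations sending every simple loop to an elliptic element.

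For Painlev\'e VI, sequences of poles near a critical point are known for suitable monodromy data, from the asymptotics initiated by Jimbo \cite{Jimbo}; see Guzzetti \cite{Guzzetti}. Eremenko, Gabrielov and Hinkkanen \cite{EGH} classify the solutions omitting the four values $0,1,t,\infty$ simultaneously. In rank $2$, two special subvarieties of higher codimension have been treated: opers, by Gallo, Kapovich and Marden \cite{GKM}, and the trivial bundle, by Lin and Markovic \cite{LinMarkovic} for discrete faithful monodromy. In arbitrary rank on the sphere, Gavrylenko and Lisovyy \cite{GL} write the tau function as a Fredholm determinant for generic monodromy and expand it in a series. Zeros can be read from such a series once suitable coefficients are known not to vanish. For a given $\rho$, and all the more for an arbitrary section $s$, this non vanishing is the whole difficulty.

Our proof computes no coefficient. We first expand $s$ near the pinched curve, with a Fredholm determinant in the manner of \cite{SegalWilson,GL}. If $s$ has no zeros, P\'olya's classical argument on exponential sums shows that it grows slowly along the Dehn twist. The main step is then to show that a leaf which avoids the hypersurface keeps a definite distance from it. For this we use the algebraicity of the foliation, in the spirit of the multiplicity estimates of \cite{Binyamini}. It follows that sections of the bundle also grow slowly. Their growth rates define filtrations on the two sides of $\gamma$, and these are incompatible with (a) and with (b). The standard facts that we use are collected in section \ref{S:Background}.

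\section{Our main construction: plumbing along a simple loop}\label{S:Plumbing}

Until the end of section \ref{S:Proof}, $\rho$, $\gamma$ and $s$ are those of Theorem \ref{T:Main}.

Mark two more points $o,p\in S^*\setminus\gamma$, at which connections remain regular, and base the fundamental group at $o$. If $T'$ is the Teichm\"uller space with $n+2$ marked points, then $T'\times\cR$ parametrizes connections with a frame of determinant $1$ at $o$. Fix an integer $m$ so large that, for every connection, $E(mp)$ is globally generated and has no $H^1$ (see \ref{SS:Bounded}). One more lower bound on $m$ will appear in Lemma \ref{L:Frame}. Put
$$\cH=H^0(X,E(mp)),\qquad N=\dim\cH=r(m+1-g).$$

Choose a finite \'etale cover of $\cM_{g,n+2}$ which is a variety and which maps to the cover defining $B$. Let $B'$ be the preimage in it of a small affine open subset of the moduli space. We may assume that $B'$ maps to $B$, and that we have trivialized over $B'$ the tangent line at $p$ and the bundles
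$$\cV_1=H^0(X,\mathcal O(rmp)),\qquad \cV_2=H^0(X,K(D+(rm+1)p)).$$
Since $\det E$ is trivial, we get $\det\cH\simeq\cL^{-1}$ over $B'$. Thus $s$ is a function of a connection and of a vector $\xi\in\det\cH$, homogeneous of degree $\ell$ in $\xi$.

Fix a multiple $\kappa\ge1$ of $r$ such that $\varphi=\varphi_\gamma^{\kappa}$ acts trivially on our cover, and put $\rho_k=\rho\circ\varphi^k$.

\medskip
{\bf Step 1: the curves.} Pinching $\gamma$ defines a boundary divisor of $\overline{\cM}_{g,n+2}$. Choose in it a curve with one node, outside the closure of the complement of the image of $B'$. Let $X'$ be its normalization. Choose coordinates $x$ and $y$ at the two preimages of the node, defined on disjoint discs of radius $2$ free of marked points. We take the $x$-disc in the component of $o$. Put
$$X^\flat=X'\setminus(\{|x|<1\}\cup\{|y|<1\}).$$
Joining the two boundary circles by the annulus $xy=q^\kappa$ gives a curve $X_q$. For $0<|q|<q_0$, it lifts to a point $b(q)\in B'$, meromorphic at $q=0$. Writing $q=e^{2\pi iw}$, it lifts further to $\tau(w)\in T'$. We orient the Dehn twist so that $(\tau(w+k),\rho)$ and $(\tau(w),\rho_k)$ are the same framed connection.

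\medskip
{\bf Step 2: the connections.} Let $M$ be the monodromy of $\rho$ around the $x$-circle. Write $M=e^{2\pi i\Lambda}$, where $\Lambda$ is a polynomial in $M$. The local system of $\rho$ extends to a bundle $E'$ on $X'$, with the given exponents on $D$, and with frames on the two discs in which the horizontal sections are $x^\Lambda c$ and $y^{-\Lambda}c$, $c\in\C^r$. We choose these frames to match across $\gamma$.

A matrix $G$ commuting with $\Lambda$ defines a connection over $X_q$ by the gluing rule
\begin{equation}\label{E:Gluing}
f^+(x)=Gf^-(y),\qquad xy=q^\kappa .
\end{equation}
For $G=e^{2\pi i\kappa w\Lambda}$, it is the connection $(\tau(w),\rho)$.

Let $\Lambda_0$ be the trace free part of $\Lambda$, and $\G\subset\mathrm{SL}(r,\C)$ the Zariski closure of $\exp(\C\Lambda_0)$. This group is $(\C^*)^e$ or $(\C^*)^e\times\C$. We write $h=(u,\zeta)$ for its points, and ignore $\zeta$ in the first case. Since $\nu=\kappa\tr(\Lambda)/r$ is an integer, the matrices $G=q^\nu h$ define a holomorphic family of $\mathrm{sl}(r,\C)$-connections over $\{0<|q|<q_0\}\times\G$. In suitable coordinates on $\G$, the isomonodromic deformation of $\rho$ is the curve
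\begin{equation}\label{E:Leaf}
q=e^{2\pi iw},\qquad u=e^{2\pi i\sigma w},\qquad \zeta=w,\qquad\text{for some }\sigma\in\C^e.
\end{equation}

Put
$$Q=\log\frac1{|q|},\qquad L=1+\sum_i\big|\log|u_i|\big|+\log(1+|\zeta|),\qquad \mu=Q+\frac{L^2}{Q}.$$
We say that a holomorphic function of $(q,h)$ is {\bf moderate} if its norm is at most $e^{c\mu}$ for some constant $c$. We allow ourselves to decrease $q_0$, and assume $Q\ge1$. As $2L\le\mu$, the functions $q^{\pm1}$ and $G^{\pm1}$ are moderate.

\medskip
{\bf Step 3: a frame of the determinant.} Let $H$ be the Hilbert space of holomorphic sections of $E'(mp)$ on the interior of $X^\flat$ with $L^2$ boundary values. For every $(q,h)$, the space $\cH$ is a subspace of $H$.

\begin{lem}\label{L:Fredholm}
There is a moderate function $\Xi(q,h)$ with values in $\bigwedge^NH$ which generates $\det\cH$ at every point.
\end{lem}

\begin{proof}
Let $f_j^\pm$ be the Laurent coefficients of $f\in H$ on the two boundary circles. By (\ref{E:Gluing}), $\cH$ is the kernel of the operator $P:H\to\ell^2\oplus\ell^2$ given by
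$$Pf=\Big((f^+_{-j}-q^{\kappa j}Gf^-_j)_{j\ge0},\ (f^-_{-j}-q^{\kappa j}G^{-1}f^+_j)_{j\ge1}\Big).$$
Write $P=P_0-P_1$, where $P_1$ collects the terms containing $G^{\pm1}$. The kernel and cokernel of $P_0$ are the cohomology groups of $E'(mp)$ twisted down by the centre of the $x$-disc. As $\deg E'=0$, the operator $P_0$ is Fredholm of index $N$. The singular values of $P_1$ are dominated by the numbers $e^{c(Q+L)}|q|^j$, $j\ge0$, each repeated $2r$ times. So $P$ has index $N$, and is onto because its kernel has dimension $N$.

Fix an invertible operator $J:H\to\ell^2\oplus\ell^2\oplus\C^N$ which differs from $(P_0,0)$ by an operator of finite rank. For bounded linear forms $\chi=(\chi_1,\dots,\chi_N)$ on $H$, the Fredholm determinant
$$\Xi(\chi)=\det\big(J^{-1}\circ(P,\chi)\big)$$
is holomorphic in $(q,h)$, and multilinear and alternating in $\chi$. It depends only on the restriction of $\chi$ to $\cH$, and is non zero exactly when this restriction is a basis of $\cH^\vee$. So it defines a generator of $\det\cH$. For forms of norm $1$, the bound on singular values gives
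$$\log|\Xi(\chi)|\le c\sum_{j\ge0}\log\big(1+e^{c(Q+L)}|q|^j\big)\le c'(Q+L)\Big(1+\frac LQ\Big)\le2c'\mu .\qedhere$$
\end{proof}

Evaluating $s$ on this frame, we get a holomorphic function
$$F(q,h)=s(\Xi(q,h)).$$
Its zeros along (\ref{E:Leaf}) are intersection points of the leaf with the hypersurface.

\section{An affine model of the phase space}\label{S:Affine}

Let $Z$ be the space of connections over $B'$ equipped with an $r$-tuple $\Gamma\in\cH^r$ such that $\det\Gamma(o)=1$. Dualizing, $\Gamma$ exhibits $E^\vee(-mp)$ as a subsheaf of colength $rm$ in $\mathcal O^r$. Hence $Z$ is a quasi-projective scheme, affine over a locally closed part of a relative Quot scheme. It is smooth over the stack of connections. With $\adj$ denoting the adjugate matrix, put
$$\delta=\det\Gamma\in\cV_1,\qquad \Omega=\adj(\Gamma)\,\nabla\Gamma\in\mathrm{gl}(r,\C)\otimes\cV_2 .$$
In the horizontal frame which equals $\Gamma(o)$ at $o$, we can view $\Gamma$ as a multivalued matrix function, and
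\begin{equation}\label{E:ODE}
d\Gamma=\Gamma\,\frac{\Omega}{\delta},\qquad\Gamma(o)=I.
\end{equation}

\begin{lem}\label{L:Finite}
The morphism $z\mapsto(b,\delta,\Omega)$, where $b\in B'$ is the base point, is finite. In particular $Z$ is affine.
\end{lem}

\begin{proof}
Equation (\ref{E:ODE}) determines the monodromy and the germ of $\Gamma$ at $o$, so the morphism is injective. It remains to see that it is proper. Suppose that the images of a sequence $z_i$ converge to $(b,\delta,\Omega)$. We have $\delta(o)=1$, so we can choose generating loops avoiding $D$, $p$ and the zeros of $\delta$. Integrating (\ref{E:ODE}), we see that the monodromies converge in $\cR$, and that the $\Gamma_i$ converge near $o$. Now $\cH$ is a vector bundle over $T'\times\cR$, and restriction to a disc around $o$ is injective on its fibres. Hence the $z_i$ converge.
\end{proof}

Fix a closed affine embedding of $B'$, and put $|z|=2+\|(b,\delta,\Omega)\|$. By integrality, every regular function on $Z$ is $O(|z|^c)$ for some $c$.

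Let $\hat Z$ be the space of pairs $(z,\xi)$ with $0\ne\xi\in\det\cH$. It is again affine, and $s$ is a regular function on it. The map $f\mapsto\adj(\Gamma)f$ embeds $\cH$ into $\cV_1^r$. We denote by $\|\xi\|_\Gamma$ the norm of the image of $\xi$ in $\bigwedge^N\cV_1^r$.

\begin{lem}\label{L:Homogeneous}
A regular function $\psi$ on $\hat Z$ which is homogeneous of degree $j\in\Z$ in $\xi$ satisfies $|\psi|\le|z|^c\,\|\xi\|_\Gamma^j$ for some $c$.
\end{lem}

\begin{proof}
The coordinates $\xi_I$ of the image of $\xi$ have degree $1$ and no common zero. So $\sum\xi_I\psi_I=1$ for some regular $\psi_I$ of degree $-1$. If $j\ge0$, then $\psi=\psi\,(\sum\xi_I\psi_I)^j$ is a form of degree $j$ in the $\xi_I$, with coefficients regular on $Z$. If $j<0$, each $\psi\,\xi_I^{-j}$ is regular on $Z$.
\end{proof}

From now on, $U\subset X^\flat$ is a fixed small disc around $o$.

\begin{prop}\label{P:Moderate}
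The function $F$ is moderate.
\end{prop}

\begin{proof}
Let $\chi_1,\dots,\chi_r$ be the components of the evaluation at $o$. Complete them by linear forms on $H$ such that $F_0=\Xi(\chi_1,\dots,\chi_N)$ is not identically zero. Where $F_0\ne0$, let $\Gamma$ consist of the first $r$ vectors of the basis of $\cH$ dual to $\chi$. By Cramer's rule, their norms in $H$ are at most $e^{c\mu}/|F_0|$.

The chosen frames of $\cV_1$ and $\cV_2$, restricted to $U$, are meromorphic at $q=0$ and are linearly independent for $q\neq0$. So the coordinates of an element of $\cV_i$ are bounded by $|q|^{-c}$ times its supremum on $U$. It follows that $|z|$ and $\|\Xi\|_\Gamma$ are at most $(e^{c\mu}/|F_0|)^{c}$. By Lemma \ref{L:Homogeneous}, $FF_0^a$ is moderate for some integer $a$.

It remains to divide by $F_0$. Consider means over the tori on which $|q|$, $|u_i|$ and $|\zeta|\ge1$ are constant. The mean of $\log|F_0|$ is a convex function of the logarithms of the radii, so it is at least $-c(Q+L)$. Since $\log|F_0|\le c\mu$, the mean of $\big|\log|F_0|\big|$ is $O(\mu)$. Hence the mean of $\log^+|F|$ is $O(\mu)$. The submean inequality, on unit balls in logarithmic coordinates, gives $\log|F|\le c\mu$ for $|\zeta|\ge e$. The maximum principle covers the smaller values of $|\zeta|$.
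\end{proof}

\section{Moderate functions along the deformation}\label{S:Series}

For a moderate function $\Phi$, we write $\Phi(w)$ for its restriction to the curve (\ref{E:Leaf}).

\begin{lem}\label{L:Series}
Let $\Phi$ be moderate, with values in $\C$ or in a Hilbert space. For $\im w$ large, it has a unique convergent expansion
$$\Phi(w)=\sum_\lambda\Phi_\lambda(w)\,e^{2\pi i\lambda w},$$
where the $\Phi_\lambda$ are polynomials, and finitely many $\lambda$ lie in each half-plane $\re\lambda\le c$. Suppose that $\Phi$ is scalar, and let $y_1$ be large.
\begin{enumerate}
\item If $\Phi(w)$ has no zeros for $\im w$ large, then $|\Phi(w)|\le e^{C(1+|w|)}$ on the line $\im w=y_1$, for some $C$.
\item If $\Phi(w)=O(e^{C|w|})$ on that line, then $2\pi|\im\lambda|\le C$ whenever $\Phi_\lambda\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_{a,\mathbf n,j}$ be the coefficient of $q^au^{\mathbf n}\zeta^j$ in the Laurent series of $\Phi$, and put $d=j+\sum|n_i|$. Apply Cauchy's inequality on the torus $|q|=e^{-Q}$, $|u_i|=e^{\pm tQ}$, $|\zeta|=e^{tQ}$, the signs being those of the $n_i$. For $t\ge0$ and $Q\ge Q_0$, we get
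$$|c_{a,\mathbf n,j}|\le\exp\big(Q\,(c+ct^2+a-td)\big).$$
Take first $t=d/2c$ and $Q\to\infty$, then $t=0$ and $Q=Q_0$. The non zero coefficients satisfy
\begin{equation}\label{E:Support}
d^2\le4c(a+c),\qquad|c_{a,\mathbf n,j}|\le e^{Q_0(a+c)} .
\end{equation}
Substituting (\ref{E:Leaf}) and grouping the terms according to $\lambda=a+\sigma\cdot\mathbf n$ gives the expansion.

In a sector $\im w\ge\varepsilon|w|$, (\ref{E:Support}) shows that the terms with $a\ge a_0$ add up to $O(e^{-a_0\varepsilon|w|})$, once $a_0$ is large. So the expansion is also asymptotic, and therefore unique. For scalar $\Phi(w)\not\equiv0$, put
$$I(w)=\max_{\Phi_\lambda\ne0}\re(2\pi i\lambda w),\qquad\im w>0.$$
Locally this is a maximum of finitely many linear forms. As $t\to+\infty$, the functions $t^{-1}\log|\Phi(tw)|$ are locally uniformly bounded above. They converge to $I(w)$ outside a locally finite set of rays.

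(1) Here these functions are harmonic. By Harnack's theorem, so is $I$. Being convex and homogeneous, it is a linear form $\re(2\pi i\lambda_0w)$. Letting $w\to\pm1$, we see that all the $\lambda$ which occur have the imaginary part of $\lambda_0$. So $\Phi(w)$ is the sum of those terms for which $\im(\sigma\cdot\mathbf n)=\im\lambda_0$. On the line $\im w=y_1$, with $2\pi y_1>Q_0+1$, (\ref{E:Support}) bounds this sum by
$$e^{C(1+|w|)}\sum_{a\ge-c}\exp\big(-a+C\sqrt{a+c}\,\log(2+|w|)\big)\le e^{C'(1+|w|)}.$$

(2) Moderation gives $\log|\Phi(w)|\le c(\im w+|w|^2/\im w)$. So $\Phi$ has order at most $2$ on $\im w\ge y_1$, and has exponential type away from the horizontal directions. By the Phragm\'en--Lindel\"of principle in the sector $0\le\arg(w-iy_1)\le\pi/4$, it has exponential type there too. The same principle in the quadrant now gives $I(w)\le C\re w+C'\im w$ for $\re w>0$. Letting $w\to1$, we get $-2\pi\im\lambda\le C$. The other quadrant gives the opposite inequality.
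\end{proof}

\section{The distance from a leaf to a hypersurface}\label{S:Distance}

Fix a compact set $\mathcal K\subset T'$ lying over $B'$. We consider the connections $(\tau,\rho_k)$ for $\tau\in\mathcal K$ and $k\in\Z$, and we put
$$R=e^{1+|k|}.$$
The letter $C$ stands for various constants which depend neither on $k$ nor on $\tau$. The family of curves is locally trivial in the $C^\infty$ sense, so that paths, discs and metrics may be chosen uniformly over $\mathcal K$. The goal of this section is the

\begin{prop}\label{P:Distance}
Assume that $s(\cdot,\rho)$ has no zeros on some $\varphi$-invariant open neighbourhood of $\mathcal K$. Then, for $\tau\in\mathcal K$ and $k\in\Z$, every $\xi\in\det\cH$ at $(\tau,\rho_k)$ satisfies
$$|\xi(\chi_1,\dots,\chi_N)|^\ell\le R^C\,|s(\xi)|,$$
whenever each $\chi_i$ is a component of the evaluation at a point of a fixed small disc $U$ around $o$.
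\end{prop}

Components are taken in the horizontal frame defined at $o$.

\subsection{The orbit of the Dehn twist}

\begin{lem}\label{L:Twist}
\begin{enumerate}
\item For each $\alpha\in\pi_1(S^*)$, we have $\|\rho_k(\alpha)\|\le R^C$.
\item If $W\subset\cR$ is closed, $\varphi$-invariant and does not contain $\rho$, then $\dist(\rho_k,W)\ge R^{-C}$.
\item Every matrix of norm $1$ is a linear combination, with coefficients at most $R^C$, of the $\rho_k(\alpha)$ for $\alpha$ in a fixed finite set.
\end{enumerate}
\end{lem}

\begin{proof}
Choose generators adapted to the splitting of $\pi_1(S^*)$ along $\gamma$, including a based loop $\gamma$ fixed by $\varphi$. Then $\varphi^{\pm k}$ only multiplies each generator, on the left or on the right or both, by powers $\gamma^{\pm\kappa k}$. This gives (1).

Since $\rho_k(\gamma)=\rho(\gamma)$, it also shows the following. If $\rho'$ is within $\varepsilon\le R^{-C}$ of $\rho_k$, then $\rho'\circ\varphi^{-k}$ is within $R^C\varepsilon$ of $\rho$. As $\dist(\rho,W)>0$, we get (2).

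By Burnside's theorem, a representation is irreducible if and only if the images of the words of length at most $r^2$ span the matrix algebra. So the maximal minors of this family of matrices cut out the reducible locus. Apply (2) to this locus, and then the inequality of \L ojasiewicz (\ref{E:Loj}). Some minor is at least $R^{-C}$ at $\rho_k$, and Cramer's rule gives (3).
\end{proof}

\subsection{A frame of polynomial size}
Let $\tilde X$ be the universal cover of $X\setminus(D\cup\{p\})$. Sections of $E(mp)$ are viewed as $\rho_k$-equivariant maps $\tilde X\to\C^r$. We call a holomorphic function on $\tilde X$ {\bf controlled} if it is at most $R^C$ on each compact set, with $C$ depending on that set. We call it {\bf large} if, in addition, its modulus is at least $R^{-C}$ somewhere in a fixed compact set. By \ref{SS:Inequalities}, a large function is at least $R^{-C}$ somewhere in any fixed disc. It is also at least $R^{-C}$ everywhere on a suitable circle of any fixed annulus.

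The next lemma rests on a lower bound for Wronskians, of a kind familiar from \cite{Yakovenko}.

\begin{lem}\label{L:Frame}
If $m$ is large enough in terms of $g,n,r$, then at $(\tau,\rho_k)$ there is a controlled $\Gamma\in\cH^r$ with $\Gamma(o)=I$. The corresponding point $z\in Z$ satisfies $|z|\le R^C$.
\end{lem}

\begin{proof}
By Riemann--Roch, $E(gp)$ has a non zero section $f$. Remove from $X$ small discs around $D\cup\{p\}$, and normalize $f$ to have supremum $1$ on a compact fundamental domain of what remains.

Then $f$ is controlled. Over the complement of the discs, this follows from Lemma \ref{L:Twist}(1). On one of the discs, with coordinate $x$, we have $f=x^{\Theta}\phi$, where $\phi$ is holomorphic and $\Theta$ has fixed eigenvalues. The matrices $x^{\pm\Theta}$ are polynomials in the local monodromy, with coefficients depending only on $\log x$, so they are controlled. The maximum principle for $\phi$ concludes.

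For every covector $\eta$ of norm $1$, the function $\eta f$ is large, with constants independent of $\eta$. Indeed, let $\|f(x_0)\|=1$. By Lemma \ref{L:Twist}(3), one of the numbers $\eta\rho_k(\alpha)f(x_0)$ is at least $R^{-C}$, and this number is a value of $\eta f$ at a translate of $x_0$.

Choose a vector field $v$ on $X$ which vanishes on $D$ but not at $o$, and whose only pole, of order at most $4g+n$, is at $p$. After scaling $v$, there is a coordinate $|x|<3$ centred at $o$ with $v=\partial_x$. Let $W_j$ be the Wronskian, with respect to $v$, of the first $j$ components $f_1,\dots,f_j$ of $f$. We claim that each $W_j$ is large. This is known for $j=1$.

Assume it for $j$, and take a circle $|x|=\varrho\in[1,2]$ on which $|W_j|\ge R^{-C}$. Along this circle, define functions $c_1,\dots,c_j$ by
$$f_{j+1}^{(a)}=\sum_{i\le j}c_i\,f_i^{(a)},\qquad0\le a<j.$$
Differentiating, we find that $\sum c_i'f_i^{(a)}$ equals $0$ for $a<j-1$, and equals $W_{j+1}/W_j$ for $a=j-1$. So the $c_i$ vary along the circle by at most $R^C\sup_{|x|\le2}|W_{j+1}|$. For a fixed point $x_1$ of the circle, it follows that
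$$\Big|f_{j+1}-\sum_{i\le j}c_i(x_1)f_i\Big|\le R^C\sup_{|x|\le2}|W_{j+1}|$$
on the circle, hence inside it. The left hand side is $|\eta f|$ for a covector of norm at least $1$. So $W_{j+1}$ is large, and the claim is proved.

Now $W_r$ is a meromorphic function on $X$ whose only pole is at $p$, of order at most some $d=d(g,n,r)$. On the space of such functions, the $d$-jet at $o$ is a norm. So some derivative $W_r^{(a)}(o)$, $a\le d$, is at least $R^{-C}$. Expanding it, we find $r$ vectors among the $\nabla_v^if(o)$, $i<d+r$, whose determinant is at least $R^{-C}$. The sections $\nabla_v^if$ are controlled, and they belong to $\cH$ if $m\ge g+(d+r)(4g+n+1)$. Linear combinations of them, with coefficients at most $R^C$, give $\Gamma$. Finally $\delta$ and $\Omega$ are at most $R^C$ near $o$, so $|z|\le R^C$.
\end{proof}

\begin{lem}\label{L:Compare}
Let $z$ be the point given by Lemma \ref{L:Frame}.
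\begin{enumerate}
\item If the coordinates of $z'\in Z$ are within $\varepsilon\le R^{-C}$ of those of $z$, then the monodromy of $z'$, read with the nearby marking, is within $R^C\varepsilon$ of $\rho_k$.
\item For $f\in\cH$, we have $\sup_U\|f\|\le R^C\|\adj(\Gamma)f\|$.
\end{enumerate}
\end{lem}

\begin{proof}
As a section of $\mathcal O(rmp)$, $\delta$ has $rm$ zeros. By compactness of the unit sphere of $\cV_1$, we have $|\delta|\ge C^{-1}\|\delta\|\prod\dist(\cdot,\text{zero})$. Since $\delta(o)=1$ and $\|\delta\|\le R^C$, we have $\|\delta\|\ge C^{-1}$, and the zeros are at distance at least $R^{-C}$ from $o$. So each generator can be represented by a path of bounded length, in a fixed compact subset of $X\setminus(D\cup\{p\})$, on which $|\delta|\ge R^{-C}$. On this path, $\Gamma^{\pm1}$ is at most $R^C$.

Transport the path to the nearby curve carrying $z'$. By (\ref{E:ODE}),
$$d(\Gamma'\Gamma^{-1})=(\Gamma'\Gamma^{-1})\cdot\Gamma\Big(\frac{\Omega'}{\delta'}-\frac\Omega\delta\Big)\Gamma^{-1}.$$
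The coefficient of this equation is at most $R^C\varepsilon$, which gives (1).

For (2), write $f=\Gamma\cdot\adj(\Gamma)f/\delta$ on a circle surrounding $U$ on which $|\delta|\ge R^{-C}$, and use the maximum principle.
\end{proof}

\subsection{Proof of Proposition \ref{P:Distance}}
Let $z$ be as above and $\|\xi\|_\Gamma=1$. By Lemma \ref{L:Compare}(2) and homogeneity, it suffices to prove that $|s(\hat z)|\ge R^{-C}$, where $\hat z=(z,\xi)$. Fix a closed embedding of $\hat Z$ in an affine space, by homogeneous functions which include the coordinates $(b,\delta,\Omega)$. By Lemma \ref{L:Homogeneous}, $\|\hat z\|\le R^C$.

Choose vector fields generating the tangent bundle of $B'$. They lift to algebraic vector fields $\partial_1,\partial_2,\dots$ on $\hat Z$ whose flows are isomonodromic (see \ref{SS:Fields}). The iterated derivatives $\partial_{i_1}\cdots\partial_{i_j}s$, $j\ge0$, generate an ideal. By Noetherianity, finitely many of them suffice. Let $\hat W\subset\hat Z$ be their common zero set.

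At a point of $\hat W$, the section $s$ vanishes identically along the local isomonodromic deformation. By analytic continuation, the monodromy of such a point belongs to
$$W=\{\rho'\in\cR\ ;\ s(\cdot,\rho')\equiv0\text{ on }T_B\}.$$
This set is closed, $\varphi$-invariant, and does not contain $\rho$. By Lemmas \ref{L:Twist}(2) and \ref{L:Compare}(1), we get $\dist(\hat z,\hat W)\ge R^{-C}$. By (\ref{E:Loj}), one of our finitely many derivatives satisfies
\begin{equation}\label{E:Derivative}
|\partial_{i_1}\cdots\partial_{i_j}s(\hat z)|\ge R^{-C}.
\end{equation}

The $\partial_i$ are restrictions of polynomial vector fields, so they are at most $R^C$ on the unit ball around $\hat z$. Hence the function
$$\psi(t_1,\dots,t_j)=s\big(e^{t_j\partial_{i_j}}\cdots e^{t_1\partial_{i_1}}\hat z\big)$$
is holomorphic, and at most $R^{C_1}$, on a polydisc of radius $R^{-C_1}$. For $C_1$ large it has no zeros there. Indeed, the points involved are of the form $(\tau',\rho_k)$ with $\tau'$ close to $\mathcal K$, and the neighbourhood in the statement is $\varphi$-invariant.

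By (\ref{E:Derivative}) and Cauchy's inequality, $|\psi|\ge R^{-C}$ at some point of the polydisc of half the radius. Harnack's inequality for the non negative pluriharmonic function $\log(R^{C_1}/|\psi|)$ then gives $|\psi(0)|\ge R^{-C}$. \qed

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

Suppose that $s(\tau,\rho)\ne0$ at all points of $T_B$ where $\gamma$ is shorter than some $\varepsilon>0$. This open set is $\varphi$-invariant and contains the image of $\tau(w)$ for $\im w$ large. We will contradict both (a) and (b).

\subsection{A section of slow growth}
By Proposition \ref{P:Moderate} and Lemma \ref{L:Series}(1), we have $|F(w)|\le e^{C(1+|w|)}$ on a line $\im w=y_1$. Write the points of this line as $w=w_0+k$ with $w_0\in[0,1]+iy_1$. Proposition \ref{P:Distance}, applied to $\mathcal K=\tau([0,1]+iy_1)$, gives
$$|\Xi(w)(\chi_1,\dots,\chi_N)|\le e^{C(1+|w|)},\qquad\im w=y_1,$$
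for all evaluations $\chi_i$ at points of $U$, with one constant $C$.

These evaluations span $\cH^\vee$. So we can choose $N-1$ of them such that the contraction $f=\Xi(\chi_1,\dots,\chi_{N-1},\cdot)$ does not vanish identically along the leaf. It is a moderate function with values in $H$, and $f(w)\in\cH$. Expand it:
$$f(w)=\sum_\lambda f_\lambda(w)\,e^{2\pi i\lambda w}.$$
The coefficients of the polynomials $f_\lambda$ are sections of $E'(mp)$ on $X^\flat$. By Lemma \ref{L:Series}(2), they vanish on $U$ when $2\pi|\im\lambda|>C$. They then vanish on the whole component of $X^\flat$ containing $o$.

\subsection{The filtrations}
Let $\eta$ be a germ of horizontal section of the dual of $E'$, at a point of $X^\flat\setminus D$. Put
$$d(\eta)=\sup\{-2\pi\im\lambda\ ;\ \langle\eta,f_\lambda\rangle\not\equiv0\}\in[-\infty,+\infty].$$
This number is unchanged by analytic continuation in $X^\flat\setminus D$. The sets $\{d\le c\}$ are therefore local subsystems.

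On the two boundary circles, horizontal covectors are written $\eta x^{-\Lambda}$ and $\eta y^\Lambda$, where $\eta$ is a row vector. This turns $d$ into two functions $d_+$ and $d_-$ on row vectors. The subspaces $\{d_\pm\le c\}$ are stable under $M$, hence under $\Lambda$. In particular they split along the generalized eigenspaces of $\Lambda$.

\begin{lem}\label{L:Jump}
On the generalized eigenspace of $\Lambda$ with eigenvalue $\vartheta$,
$$d_+=d_-+\kappa\log|e^{2\pi i\vartheta}|.$$
Moreover $d(\eta)$ is finite for every $\eta\ne0$.
\end{lem}

\begin{proof}
Let $\eta$ lie in this eigenspace, and put $A=\eta\cdot\C[\Lambda]$. Then $d_\pm(\eta)$ is the maximum of $d_\pm$ on $A$. The matrices $x^{-\Lambda}$ and $y^\Lambda$ act invertibly on $A$. So $d_\pm(\eta)$ is the supremum of $-2\pi\im\lambda$ over the $\lambda$ which occur in one of the series $\eta'f_j^\pm(w)$, with $\eta'\in A$ and $j\in\Z$. The gluing rule reads
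$$f^+_{-j}(w)=e^{2\pi i\kappa jw}\,e^{2\pi i\kappa w\Lambda}f^-_j(w).$$
On $A$, the matrix $e^{2\pi i\kappa w\Lambda}$ is $e^{2\pi i\kappa\vartheta w}$ times a polynomial matrix with polynomial inverse. The formula follows by uniqueness of the expansions.

We know that $d<+\infty$ on the component containing $o$. By the formula, this also holds on the other component, if there is one. The formula also shows that the subspaces $\{d=-\infty\}$ match across $\gamma$. They define a subrepresentation of the dual of $\rho$, which is proper since $f\not\equiv0$. By irreducibility, it is zero.
\end{proof}

Choose a basis $(\eta_i)$ of generalized eigenvectors of $\Lambda$ adapted to the filtration by $d_+$. By the lemma, it is also adapted to $d_-$. If $\vartheta_i$ is the eigenvalue of $\eta_i$, put $v_i=\log|e^{2\pi i\vartheta_i}|$. Then
\begin{equation}\label{E:Jump}
d_+(\eta_i)-d_-(\eta_i)=\kappa v_i .
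\end{equation}

\subsection{Contradiction with (a)}
For $c\in\mathbb R$, consider the local system $\{d\le c\}/\{d<c\}$ on $X^\flat\setminus D$. The product of the determinants of its monodromies along all boundary loops is $1$. At the points of $D$ these determinants have modulus $1$, because the exponents are real. Along the $x$-circle and the $y$-circle, the monodromies are induced by $M^{-1}$ and $M$. Therefore
$$\sum_{d_+(\eta_i)=c}v_i=\sum_{d_-(\eta_i)=c}v_i .$$
Multiply by $c$ and sum over $c$. By (\ref{E:Jump}), we obtain $\kappa\sum v_i^2=0$. So all eigenvalues of $\rho(\gamma)$ have modulus $1$.

\subsection{Contradiction with (b)}
Let $k\ge1$. On each of the two spaces of row vectors, consider the norm
$$\Big\|\sum c_i\eta_i\Big\|_\pm=\max_i|c_i|\,e^{k\,d_\pm(\eta_i)}.$$
A fixed loop $\alpha$ decomposes into finitely many paths in $X^\flat$ and crossings of the annulus. We compute the transport of covectors for $\rho_k$ along each piece.

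Along a path in $X^\flat$, it does not depend on $k$ and it preserves the filtration. So its norm is bounded. Across the annulus, from the $x$-side to the $y$-side, it is $\eta\mapsto\eta\,e^{2\pi i\kappa k\Lambda}$. By (\ref{E:Jump}), this map and its inverse have norms bounded by a polynomial in $k$. So $\tr\rho_k(\alpha)$ is polynomially bounded as $k\to+\infty$.

Replacing $-\im\lambda$ by $\im\lambda$ in the definition of $d$ gives the same bound as $k\to-\infty$. Applying this to the loops $\varphi_\gamma^j\alpha$, $0\le j<\kappa$, contradicts (b). \qed

\section{Consequences and an example}

\subsection{Proof of Corollary \ref{C:Closed}}
Over a suitable base $B$, the spin structure is represented by a relative divisor. Since $\det E$ is trivial, the inverse determinant of the cohomology of $E\otimes K^{1/2}$ is isomorphic to $\cL$, after shrinking $B$. The Euler characteristic is zero, so this line bundle has a canonical section, vanishing where $H^0(E\otimes K^{1/2})\ne0$. Theorem \ref{T:Main} gives (2).

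For (1), we use the following facts on the stack $\cM_X$ of connections over one curve $X$.
\begin{itemize}
\item It is irreducible and normal, and the reducible connections have codimension at least $2$ (\cite[\S11]{Simpson}; see also \cite{GR}).
\item Under our assumptions on $(g,r)$, the connections whose bundle is not stable have codimension at least $2$ \cite[\S3]{BM}.
\item The Picard group of the stack of stable $\mathrm{SL}(r,\C)$-bundles is generated by $\cL$ \cite{Hoffmann}.
\item Every regular function on $\cM_X$ is constant \cite[Introduction]{GR}.
\end{itemize}
Connections on stable bundles form an affine bundle over the stack of stable bundles. By the first three facts, a non empty hypersurface of $\cM_X$ is the zero locus of a section $s$ of some $\cL^\ell$.

Let $\theta\ne0$ be the section of $\cL$ defining the theta divisor of a general line bundle of degree $g-1$. If $\ell\le0$, then $s\,\theta^{-\ell}$ is a non zero regular function. It is constant, so that $s$ has no zeros, which is absurd. Thus $\ell\ge1$.

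Now let an irreducible hypersurface of $\cM$ be given. If it does not dominate $\cM_g$, it is a union of fibres, and every leaf meets it. Otherwise, apply the above to the geometric generic fibre over a level cover of $\cM_g$. The section $s$ is unique up to a scalar, so it descends to the generic point by Hilbert's Theorem 90. It then spreads over some open set $B$, and Theorem \ref{T:Main} applies. \qed

\subsection{Proof of Corollaries \ref{C:Schlesinger} and \ref{C:PVI}}
On the sphere, $E$ is non trivial exactly when $H^0(E(-1))\ne0$. As above, this is a hypersurface of level $1$. If the solution of (\ref{E:Schlesinger}) is holomorphic at $\tau$, it defines a connection on the trivial bundle with the given monodromy and exponents. By non resonance, $E_\tau$ is then trivial. So Corollary \ref{C:Schlesinger} follows from Theorem \ref{T:Main}.

For $r=2$ and $n=4$, the character variety is a cubic surface
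$$x^2+y^2+z^2+xyz=Ax+By+Cz+D,$$
where $x,y,z$ are the traces of three simple loops \cite{CantatLoray}. The Dehn twist along the first loop fixes $x$. It acts on $(y,z)$ by an affine map with eigenvalues $\lambda^{\pm2}$, where $\lambda+\lambda^{-1}=x$. If $x\notin[-2,2]$, every point other than the fixed one has exponential growth in one direction. The fixed point lies on the cubic for at most four values of $x$.

If the orbit is unbounded, simple loops have arbitrarily large traces, so (b) holds for one of them. The bundle is then non trivial for infinitely many $\tau$. These points are poles of the Painlev\'e transcendent \cite[\S5]{Loray}. \qed

\subsection{Proof of Proposition \ref{P:Example}}
On the cubic $y^3=x(x-1)(x-t)$, consider the form
$$\omega=\frac{(a+x-t)\,dx}{y^2},\qquad a(t)=\frac13\big(t(t-1)\big)^{1/3}\int\big(t(t-1)\big)^{-1/3}dt .$$
A direct computation gives
$$\partial_t\omega=-\frac a{t(t-1)}\,d\Big(\frac{x(x-1)}{y^2}\Big),$$
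so the periods of $\omega$ do not depend on $t$. Put $\varpi=a+x-t$. The vector $Y=e^{\int\omega}\big(1,\frac yx,\frac{y^2}{x(x-1)}\big)$ solves the Fuchsian system
$$\frac{dY}{dx}=\begin{pmatrix}
0&\frac{\varpi}{(x-1)(x-t)}&0\\[2pt]
0&\frac13\big(\frac{-2}x+\frac1{x-1}+\frac1{x-t}\big)&\frac{\varpi}{x(x-t)}\\[2pt]
\frac{\varpi}{x(x-1)}&0&\frac13\big(\frac{-1}x-\frac1{x-1}+\frac2{x-t}\big)
\end{pmatrix}Y.$$
Multiplying $Y$ by $(x/(x-t))^{1/3}$ makes it trace free. The exponents are then $0,\pm\frac13$ at the finite poles, and the opposites of the cube roots of unity at infinity. They are non resonant.

Up to a character of order $3$, the monodromy is induced from the character $\exp\oint\omega$, so it is constant. It is irreducible, since the three conjugates of this character differ at infinity. The function $a$ is holomorphic on the universal cover of $\C\setminus\{0,1\}$. So the bundle is always trivial, and the solution of (\ref{E:Schlesinger}) has no poles.

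The monodromy of $a$ around $t=0$ and $t=1$ consists of two rotations of order $3$. Their centres are distinct, because $\int_0^1(t(1-t))^{-1/3}dt\ne0$. So the branches of $a$ at a given $t$ form an unbounded set. Take a loop which lifts to a cycle of the cubic with $\oint dx/y^2\ne0$. Up to roots of unity, its eigenvalues are $\exp(\epsilon\oint\omega)$ with $\epsilon^3=1$, and $\oint\omega$ is a non constant affine function of $a$. The braid orbit is therefore unbounded. \qed

\section{Logarithmic connections and classical inequalities}\label{S:Background}

\subsection{Riemann--Hilbert correspondence}
For non resonant exponents, the residue at a puncture is conjugate to a fixed polynomial in the local monodromy. A local system with the prescribed eigenvalues therefore has a unique logarithmic extension with the prescribed exponents, and this extension depends holomorphically on parameters \cite{Deligne}. Its determinant is trivial since the exponents at each point add up to zero. This identifies framed connections on marked curves with $T'\times\cR$.

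\subsection{Boundedness}\label{SS:Bounded}
Let $E_1\subset E$ be a step of the Harder--Narasimhan filtration. If $E_1$ is $\nabla$-invariant, Fuchs' relation leaves finitely many possibilities for its degree. If not, $\nabla$ induces a non zero map $E_1\to(E/E_1)\otimes K(D)$, and the slopes drop by at most $2g-2+n$ at this step. So all slopes are bounded in terms of $g,n,r$ and the exponents. For $m$ large, those of $E(mp)$ exceed $2g-1$. This gives global generation and the vanishing of $H^1$.

\subsection{Algebraicity of the isomonodromy foliation}\label{SS:Fields}
A vector field on $B'$ lifts, on each affine chart of the universal curve, to a field tangent to the marked sections. The differences between these lifts are vertical fields vanishing on $D$, which act on $E$ through $\nabla$. Regluing with them gives an algebraic first order deformation of any family of connections. It is the isomonodromic one \cite{Simpson,Inaba}. Since $\hat Z$ is affine and smooth over the stack of connections, this deformation of its tautological family is induced by an algebraic vector field on $\hat Z$.

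\subsection{Inequalities}\label{SS:Inequalities}
Let $P_1,\dots,P_j$ be polynomials on $\C^a$ with common zero set $V$. The global inequality of \L ojasiewicz \cite{JKS} provides $c,c'>0$ such that
\begin{equation}\label{E:Loj}
\max_i|P_i(z)|\ \ge\ c'\,\frac{\min(1,\dist(z,V))^c}{(1+\|z\|)^c}.
\end{equation}
If $V$ is empty, the minimum is understood to be $1$.

Let $\phi$ be holomorphic on a connected surface, with $|\phi|\le R^{c}$ on a domain, and $|\phi|\ge R^{-c}$ at some point of a fixed compact subset of that domain. The two constants theorem gives $\sup|\phi|\ge R^{-C}$ on any fixed disc of the domain. Cartan's minimum modulus theorem gives $\min|\phi|\ge R^{-C}$ on some circle of any fixed annulus in such a disc. Here $C$ depends only on $c$ and on the geometry. For these facts, and for the Phragm\'en--Lindel\"of principle, see \cite{Levin}.

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, {\it Some topics in differential algebraic geometry II: on the zeros of theta functions}, Amer. J. Math. 94 (1972).

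\bibitem{Binyamini} G. Binyamini, {\it Point counting for foliations over number fields}, Forum Math. Pi 10 (2022).

\bibitem{BM} I. Biswas and V. Mu\~noz, {\it Torelli theorem for moduli spaces of $\mathrm{SL}(r,\C)$-connections on a compact Riemann surface}, Commun. Contemp. Math. 11 (2009).

\bibitem{CantatLoray} S. Cantat and F. Loray, {\it Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier 59 (2009).

\bibitem{Deligne} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{EGH} A. Eremenko, A. Gabrielov and A. Hinkkanen, {\it Exceptional solutions to the Painlev\'e VI equation}, J. Math. Phys. 58 (2017).

\bibitem{GR} D. Gaitsgory and S. Raskin, {\it Proof of the geometric Langlands conjecture V: the multiplicity one theorem}, arXiv:2409.09856.

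\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden, {\it The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000).

\bibitem{GL} P. Gavrylenko and O. Lisovyy, {\it Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions}, Comm. Math. Phys. 363 (2018).

\bibitem{Guzzetti} D. Guzzetti, {\it A review on the sixth Painlev\'e equation}, arXiv:1210.0311.

\bibitem{Hoffmann} N. Hoffmann, {\it The Picard group of a coarse moduli space of vector bundles in positive characteristic}, arXiv:1204.4418.

\bibitem{Inaba} M. Inaba, {\it Moduli of parabolic connections on a curve and the Riemann--Hilbert correspondence}, J. Algebraic Geom. 22 (2013).

\bibitem{JKS} S. Ji, J. Koll\'ar and B. Shiffman, {\it A global \L ojasiewicz inequality for algebraic varieties}, Trans. Amer. Math. Soc. 329 (1992).

\bibitem{Jimbo} M. Jimbo, {\it Monodromy problem and the boundary condition for some Painlev\'e equations}, Publ. RIMS 18 (1982).

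\bibitem{Levin} B. Ya. Levin, {\it Lectures on entire functions}, Transl. Math. Monogr. 150, Amer. Math. Soc., 1996.

\bibitem{LinMarkovic} Y. Lin and V. Markovic, {\it Holomorphic curves in compact quotients of $\mathrm{SL}(2,\C)$}, arXiv:2605.24943.

\bibitem{Loray} F. Loray, {\it Isomonodromic deformation of Lam\'e connections, Painlev\'e VI equation and Okamoto symmetry}, Izv. Math. 80 (2016).

\bibitem{Malgrange} B. Malgrange, {\it Sur les d\'eformations isomonodromiques I: singularit\'es r\'eguli\`eres}, in Math\'ematique et Physique, Progr. Math. 37, Birkh\"auser, 1983.

\bibitem{Maret} A. Maret, {\it Totally elliptic surface group representations}, arXiv:2411.19748.

\bibitem{SegalWilson} G. Segal and G. Wilson, {\it Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985).

\bibitem{Simpson} C. Simpson, {\it Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).

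\bibitem{Yakovenko} S. Yakovenko, {\it On functions and curves defined by ordinary differential equations}, in The Arnoldfest, Fields Inst. Commun. 24, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
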